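\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathcal{Z}}

\title[Sums of units and nilpotents in simple rings]{Sums of units and nilpotents in simple rings: Morita invariance and cleanness}
\author{Claude}
\date{Autonomous unpublished manuscript}

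\begin{document}

\begin{abstract}
A ring is fine, in the sense of C\u{a}lug\u{a}reanu and Lam, if each of its nonzero elements is the sum of a unit and a nilpotent. Fine rings are simple, and matrix rings over them are fine. We show that fineness is nevertheless not a Morita invariant: for every prime power $q$ there is a simple ring $S$ such that $M_m(S)$ is fine exactly when $q$ divides $m$. We also settle the relation between fine and clean rings. All simple exchange rings, and hence all simple clean rings, are fine, whereas over every field there is a fine algebra that is not an exchange ring. Over a finite field the units in this example can be chosen of finite order, which answers a question of Bien, Danchev and Ramezan-Nassab. Finally, all unital simple $\mathcal Z$-stable $C^*$-algebras are fine. Thus a fine ring without nontrivial idempotents need not be a division ring.
\end{abstract}

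\maketitle

\section{Introduction}

A ring is \emph{clean} if each of its elements is the sum of a unit and an idempotent. Nicholson~\cite{Nicholson1977} introduced these rings and proved that they are exchange rings. Cleanness passes to matrix rings~\cite{HanNicholson2001}, but not to arbitrary corners~\cite{Ster2012}. For unital $C^*$-algebras, Cui, Ma and Yuan~\cite{CuiMaYuan2026} recently showed that it is equivalent to real rank zero.

C\u{a}lug\u{a}reanu and Lam~\cite{CL2016} replaced the idempotent by a nilpotent. An element $a$ of a nonzero unital ring $R$ is \emph{fine} if
\begin{equation}\label{eq:fine}
a=u+t,\qquad u\in R\text{ invertible},\quad t\in R\text{ nilpotent},
\end{equation}
and $R$ is a \emph{fine ring} if all its nonzero elements are fine. They showed that fine rings lie strictly between simple artinian rings and simple rings. Their principal theorem is that
\begin{equation}\label{eq:CL}
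R\text{ fine}\quad\Longrightarrow\quad M_n(R)\text{ fine for all }n\ge1.
\end{equation}
For matrices over a field, the possible nilpotency indices in \eqref{eq:fine} were determined by Danchev, Garc\'ia and G\'omez Lozano~\cite{DGG2023}. Zhou~\cite{Zhou2022} extended \eqref{eq:CL} to rings in which \eqref{eq:fine} is required only outside the Jacobson radical. Bien, Danchev and Ramezan-Nassab~\cite{BDR2024} proved the analogue of \eqref{eq:CL} for \emph{$t$-fine} rings, where $u$ is required to have finite order. Further variants and examples appear in~\cite{BDR2026,DHMJ2026}.

Two basic questions have, to our knowledge, remained open. First, \eqref{eq:CL} is one half of Morita invariance. The other half would say that $eRe$ is fine for every nonzero idempotent $e$ of a fine ring $R$. Second, it has not been known whether fine rings are clean. Even for the smaller class of $t$-fine rings, it is asked in~\cite{BDR2024} whether they are all clean, or indeed strongly $\pi$-regular. We answer both questions in the negative.

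\begin{theorem}\label{thm:morita}
Let $q>1$ be a prime power. There is a separable unital simple $C^*$-algebra $S$ such that, for $m\ge1$,
\[
M_m(S)\text{ is fine}\quad\Longleftrightarrow\quad q\mid m.
\]
In particular, a nonzero corner of a fine ring need not be fine, and fineness is not a Morita invariant of rings.
\end{theorem}

The second theorem shows that, among simple rings, fineness is strictly weaker than the exchange property.

\begin{theorem}\label{thm:clean}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every simple exchange ring is fine. In particular, simple clean rings and simple von Neumann regular rings are fine.
\item Over every field $\FF$ there is a fine algebra $R$ of countable dimension that is not an exchange ring, and hence is neither clean nor strongly $\pi$-regular. If $\FF$ is finite, then $R$ is $t$-fine.
\end{enumerate}
\end{theorem}

The fine rings in these two theorems are either division rings or rich in idempotents. Idempotents are not necessary, however. Let $\Z$ denote the Jiang--Su algebra~\cite{JiangSu1999}. A $C^*$-algebra $A$ is \emph{$\Z$-stable} if $A\otimes\Z\cong A$.

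\begin{theorem}\label{thm:Z}
Every unital simple $\Z$-stable $C^*$-algebra is fine. In particular, $\Z$ is a fine ring that is not a division ring and has no idempotents other than $0$ and $1$.
\end{theorem}

By Theorem~\ref{thm:morita}, the assumption of $\Z$-stability cannot be omitted. None of our counterexamples has a noetherian analogue, since one-sided noetherian fine rings are simple artinian (Proposition~\ref{prop:uniform}).

The decompositions in Theorems~\ref{thm:morita} and~\ref{thm:clean} come from one block argument, in which a single invertible off-diagonal block is used to normalize all the diagonal blocks outside it. It is a module version of Fillmore's theorem on diagonals~\cite{Fillmore1969}, followed by the triangular splitting of~\cite{CL2016}. The same elementary similarity is used to move a diagonal block across an off-diagonal one in~\cite[Lemma~4.2(b)]{GT2026}. Our two inductive limits are modelled on those of Goodearl~\cite{Goodearl1992} and Villadsen~\cite{Villadsen1999}. The obstruction in Theorem~\ref{thm:morita} is a Chern class of the bundle that Martin and Hermann~\cite{MartinHermann1978} attach to a controllable linear system, here taken in families.

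Section~\ref{sec:prelim} collects the results that we quote and some elementary facts. Section~\ref{sec:exchange} contains the block argument and proves Theorem~\ref{thm:clean}(a). Sections~\ref{sec:polynomial} and~\ref{sec:bundles} construct the rings of Theorems~\ref{thm:clean}(b) and~\ref{thm:morita}, respectively. Theorem~\ref{thm:Z} is proved in Section~\ref{sec:Z}.

\section{Preliminaries}\label{sec:prelim}

All rings are associative, nonzero and unital, and modules are right modules. We write $I_n$ for the identity matrix, $E_{ij}$ for the matrix units, and $a\oplus b$ for a block diagonal matrix. The direct sum of $m$ copies of $a$ is $a^{\oplus m}$, and
\[
J_n:=E_{21}+E_{32}+\cdots+E_{n,n-1}
\]
is the nilpotent Jordan block of order $n$. An element of an algebra over a field $\FF$ is \emph{scalar} if it lies in $\FF1$.

\subsection{Exchange rings and \texorpdfstring{$C^*$}{C*}-algebras}

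A ring $R$ is an \emph{exchange ring} if for each $a\in R$ there is an idempotent $e\in aR$ with $1-e\in(1-a)R$. Clean rings and von Neumann regular rings are exchange rings~\cite{Nicholson1977}, and strongly $\pi$-regular rings are clean~\cite{Nicholson1999}. We need two properties of an exchange ring $R$.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} If the Jacobson radical of $R$ is zero, then every nonzero right ideal contains a nonzero idempotent \cite[Proposition~1.9]{Nicholson1977}.
\item\label{E2} Finitely generated projective $R$-modules have the refinement property \cite[Corollary~1.3]{AGOP1998}. Hence, if $P$ is such a module, every direct summand of $P^s$ has the form $G_1\oplus\cdots\oplus G_s$ with each $G_k$ isomorphic to a direct summand of $P$.
\end{enumerate}

The rest of this subsection is used only in Section~\ref{sec:Z}. For positive matrices $b,c$ over a $C^*$-algebra $A$, write $c\precsim b$ if $c$ is a norm limit of matrices $r^*br$. We say that $A$ is \emph{almost unperforated} if $c^{\oplus(M+1)}\precsim b^{\oplus M}$ implies $c\precsim b$, for every $M\ge1$. A unital $C^*$-algebra has \emph{stable rank one} if its units are dense. For $k,l\ge2$, the \emph{dimension drop algebra} is
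\[
Z_{k,l}:=\{f\in C([0,1],M_k(\CC)\otimes M_l(\CC)):f(0)\in M_k(\CC)\otimes I_l,\ f(1)\in I_k\otimes M_l(\CC)\}.
\]
Each of its tracial states is the integral of the normalized matrix trace against a probability measure on $[0,1]$. We use the following results.
\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item\label{Z1} The algebra $\Z$ is unital, simple, infinite-dimensional and $\Z$-stable. It has a unique tracial state $\tau$, and its only projections are $0$ and $1$. It contains unital copies of $Z_{k,l}$ with $\min\{k,l\}$ arbitrarily large~\cite{JiangSu1999}.
\item\label{Z2} If $c\in\Z$ is positive and $\lim_{j}\tau(c^{1/j})<1/M$, then $c^{\oplus M}\precsim1$ \cite[Corollary~4.6]{Rordam2004}.
\item\label{Z3} A unital simple $\Z$-stable $C^*$-algebra is stably finite or purely infinite \cite[Theorem~3]{GJS2000}. In the first case it is almost unperforated and has stable rank one \cite[Theorems~4.5 and~6.7]{Rordam2004}. In the second case it has real rank zero~\cite{Zhang1990}, and is therefore an exchange ring \cite[Theorem~7.2]{AGOP1998}.
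\item\label{Z4} Let $A$ have stable rank one, and let $b,c\in A$ be positive with $c\precsim b$. For each $\varepsilon>0$ there is a unitary $u\in A$ with $u(c-\varepsilon)_+u^*\in\overline{bAb}$ \cite[Proposition~2.4]{Rordam1992}.
\end{enumerate}

\subsection{Elementary properties of fine elements}

Units are fine, and the set of fine elements is invariant under similarity and under multiplication by central units. A fine element lies in no proper ideal, since modulo that ideal the unit in \eqref{eq:fine} would be nilpotent. Thus fine rings are simple. The next proposition is not needed later, but it limits where counterexamples can be found.

\begin{proposition}\label{prop:uniform}
A fine ring with a uniform right ideal is simple artinian. In particular, this holds for every right or left noetherian fine ring.
\end{proposition}

\begin{proof}
Let $U$ be a uniform right ideal of a fine ring $R$, and write $0\ne a\in U$ as in \eqref{eq:fine}. Choose $x\ne0$ with $tx=0$, and put $y:=ax=ux$ and $e:=au^{-1}$. Then $0\ne y\in U$ and $(1-e)y=0$. As $yR$ is essential in $U$, each element of $(1-e)U$ has an essential right annihilator. The right singular ideal of a simple ring is zero, so $U=eU\subseteq aR$. Hence $U$ is a minimal right ideal, and a simple ring with a minimal right ideal is artinian. A right noetherian ring has a uniform right ideal, and the left noetherian case follows by symmetry.
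\end{proof}

\begin{lemma}\label{lem:banach}
Let $A$ be a unital complex Banach algebra.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The fine elements form an open subset of $A$.
\item If $a,v\in A$, $v^2=0$ and $vav$ is fine, then $a$ is fine.
\end{enumerate}
\end{lemma}

\begin{proof}
The set in (a) is a union of translates of the open set of units. In (b), we have $(1+sv)^{-1}=1-sv$ and
\[
-s^{-2}(1+sv)a(1-sv)\longrightarrow vav\qquad(s\to\infty).
\]
By (a), the left side is fine for large $s$, and therefore so is $a$.
\end{proof}

\section{Simple exchange rings}\label{sec:exchange}

Given an endomorphism $a$ of a direct sum of modules, we write $a_{YX}:X\to Y$ for its component from the summand $X$ to the summand $Y$.

\begin{proposition}\label{prop:block}
Let $M=P\oplus Q\oplus G_1\oplus\cdots\oplus G_s$ be a module over any ring, where $s\ge0$ and each $G_k$ is isomorphic to a direct summand of $P$. If $a\in\End(M)$ and $a_{QP}$ is an isomorphism, then $a$ is fine.
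\end{proposition}

\begin{proof}
Put $\gamma:=a_{QP}$. Fix $G=G_k$, and choose $\iota:G\to P$ and $\pi:P\to G$ with $\pi\iota=1_G$. We regard maps between summands as endomorphisms of $M$ by extending them by zero.

For $z:Q\to G$, the $GP$-component of $(1+z)a(1-z)$ is $a_{GP}+z\gamma$. Taking $z:=(\pi-a_{GP})\gamma^{-1}$, we may assume that $a_{GP}=\pi$. For $w:G\to P$, the $GG$-component of $(1+w)a(1-w)$ is then $a_{GG}-\pi w$. Taking $w:=\iota(a_{GG}-1_G)$, we may assume that $a_{GG}=1_G$. The first similarity affects only row $G$ and column $Q$, and the second only row $P$ and column $G$. Neither changes $\gamma$ or $a_{G_lG_l}$ for $l\ne k$. We may therefore arrange that $a_{G_kG_k}=1$ for all $k$.

Now set $\alpha:=a_{PP}$ and $\delta:=a_{QQ}$. The endomorphism
\begin{equation}\label{eq:u0}
u_0:=\begin{bmatrix}\alpha&\alpha\gamma^{-1}\delta-\gamma^{-1}\\ \gamma&\delta\end{bmatrix}
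=\begin{bmatrix}1&\alpha\gamma^{-1}\\0&1\end{bmatrix}
\begin{bmatrix}0&-\gamma^{-1}\\ \gamma&0\end{bmatrix}
\begin{bmatrix}1&\gamma^{-1}\delta\\0&1\end{bmatrix}
\end{equation}
of $P\oplus Q$ is invertible. Let $u$ be the block lower triangular endomorphism with diagonal blocks $u_0,1_{G_1},\ldots,1_{G_s}$ that agrees with $a$ below these blocks. Then $u$ is invertible. The difference $a-u$ is strictly upper triangular with respect to $P,Q,G_1,\ldots,G_s$, so it is nilpotent.
\end{proof}

\begin{corollary}\label{cor:entry}
Let $B$ be a ring, let $n\ge2$, and let $a\in M_n(B)$ have an invertible off-diagonal entry.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The matrix $a$ is fine.
\item If $B$ is a commutative algebra over a finite field $\FF$ and $\tr a\in\FF$, then $a$ is the sum of a unit of finite order and a nilpotent.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Proposition~\ref{prop:block} with all summands equal to $B$. In (b), the matrix \eqref{eq:u0} has determinant $1$ and trace $\tr a-(n-2)\in\FF$. By the Cayley--Hamilton theorem its powers lie in the finite set $\FF I_2+\FF u_0$, so it has finite order. Hence a positive power of $u$ is unitriangular, and unitriangular matrices have finite order in positive characteristic.
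\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clean}\textup{(a)}]
Let $R$ be a simple exchange ring and let $0\ne a\in R$. The centre of $R$ is a field, so we may assume that $a$ is not central. If $0$ and $1$ are the only idempotents, then \ref{E1} makes $R$ a division ring, and we are done.

Otherwise, let $p$ be a nontrivial idempotent and put $p':=1-p$. The subring generated by all idempotents contains $pRp'$, since $p+prp'$ is idempotent for every $r$. Likewise it contains $p'Rp$. By simplicity, it then contains $pRp=pRp'Rp$ and $p'Rp'=p'RpRp'$, so it equals $R$. Hence $a$ fails to commute with some idempotent $g$. Replacing $g$ by $1-g$ if necessary, we have
\[
b:=(1-g)ag\ne0.
\]

By \ref{E1}, choose $r$ such that $br$ is a nonzero idempotent, and put $v:=grbr(1-g)$. Since $b=(1-g)bg$, we obtain
\[
vav=vbv=v,\qquad bvb=brb\ne0.
\]
Thus $e:=vb\in gRg$ and $f:=bv\in(1-g)R(1-g)$ are nonzero orthogonal idempotents. Moreover,
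\[
v=evf,\qquad fae=bvb,\qquad v(fae)=e,\qquad(fae)v=f.
\]
Hence left multiplication by $fae$ is an isomorphism $eR\to fR$.

As $ReR=R$, the module $(1-e-f)R$ is isomorphic to a direct summand of $(eR)^s$ for some $s$. By \ref{E2}, it equals $G_1\oplus\cdots\oplus G_s$ with each $G_k$ isomorphic to a direct summand of $eR$. Proposition~\ref{prop:block} now applies to $a\in R=\End(R_R)$, with $P=eR$ and $Q=fR$.
\end{proof}

\section{Limits of polynomial matrix algebras}\label{sec:polynomial}

In this section $\FF$ is any field. Let $\ell$ be its characteristic if this is positive, and let $\ell:=1$ otherwise. Define
\[
m_i:=2^{i+2}\ell i,\qquad n_1:=1,\qquad n_{i+1}:=(m_i+i)n_i,\qquad R_i:=M_{n_i}(\FF[x]).
\]
For $a=\sum_ka_kx^k\in R_i$, with constant matrices $a_k$, put $a(J_i):=\sum_ka_k\otimes J_i^k\in M_{in_i}(\FF)$. The maps
\begin{equation}\label{eq:psi}
\psi_i:R_i\to R_{i+1},\qquad\psi_i(a):=a^{\oplus m_i}\oplus a(J_i),
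\end{equation}
are injective unital algebra homomorphisms. Let $R$ be their direct limit. It has countable dimension over $\FF$.

\begin{proof}[Proof of Theorem~\ref{thm:clean}\textup{(b)}]
Nonzero scalars are units, and they have finite order if $\FF$ is finite. Let $a\in R_i$ be nonscalar, with entries of degree at most $d$. Its images under \eqref{eq:psi} have the same two properties, so we may assume that $i>d$. Then $I_i,J_i,\ldots,J_i^d$ are linearly independent, and hence $T:=a(J_i)$ is a nonscalar matrix over $\FF$. Choose a vector $\xi$ such that $\xi$ and $T\xi$ are linearly independent. In a basis beginning with these vectors, the $(2,1)$-entry of $T$ is $1$. Thus $\psi_i(a)$ is similar to a matrix with an invertible off-diagonal entry. By Corollary~\ref{cor:entry}(a), $R$ is fine. If $\FF$ is finite, then $m_i=0$ in $\FF$, so $\tr\psi_i(a)=\tr T\in\FF$. By Corollary~\ref{cor:entry}(b), $R$ is $t$-fine.

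Suppose that $R$ is an exchange ring, and apply the definition to $x\in R_1$. For some $i$, the image $a\in R_i$ of $x$ admits an idempotent $e\in R_i$ with
\[
e\in aR_i,\qquad1-e\in(1-a)R_i.
\]
Write $n:=n_i$. After a permutation of the basis, $a=xI_s\oplus C$, where $C$ is constant and
\[
\frac sn=\prod_{j<i}\frac{m_j}{m_j+j}\ge1-\sum_{j\ge1}\frac j{m_j}\ge\frac34.
\]
Evaluation at $x=0$ and $x=1$ gives $\rank e(0)\le n-s$ and $\rank(I_n-e(1))\le n-s$. The image of $e$ is a free direct summand of $\FF[x]^n$, so $\rank e(0)=\rank e(1)$. It follows that $n\le2(n-s)\le n/2$, which is impossible.
\end{proof}

\section{Limits of endomorphism algebras of vector bundles}\label{sec:bundles}

Fix a prime power $q>1$. Vector bundles in this section are complex and carry Hermitian metrics. We write $\theta$ for the trivial line bundle and $mE$ for the direct sum of $m$ copies of $E$. Pullbacks along projections are omitted from the notation.

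We begin with the obstruction.

\begin{lemma}\label{lem:chern}
Let $E$ be a vector bundle over a compact manifold $X$, and let $F\subseteq E$ be a subbundle. Suppose that $E$ and $F$ are direct sums of line bundles with first Chern classes $\alpha_1,\ldots,\alpha_n$ and $\beta_1,\ldots,\beta_r$, respectively. If $E$ has an endomorphism $z$ such that
\begin{equation}\label{eq:generate}
\sum_{k\ge0}z(x)^kF_x=E_x\qquad\text{for all }x\in X,
\end{equation}
then
\begin{equation}\label{eq:obstruction}
\sum_{s=1}^n\prod_{l=1}^r(\beta_l-\alpha_s)=0\qquad\text{in }H^{2r}(X;\ZZ).
\end{equation}
\end{lemma}

\begin{proof}
Let $H\subseteq\CP^1\times\CC^2$ be the tautological line bundle, and put $\zeta:=c_1(H)$. Over $X\times\CP^1$, consider the bundle map
\[
(E\otimes H)\oplus F\to E,\qquad\bigl(v\otimes(\lambda,\mu),w\bigr)\mapsto\lambda v-\mu zv+w.
\]
It is surjective at points with $\mu=0$. At a point with $\mu\ne0$, a linear functional $\varphi$ vanishing on its image satisfies $\varphi|_{F_x}=0$ and $\varphi z(x)=(\lambda/\mu)\varphi$. By \eqref{eq:generate}, $\varphi=0$. The map is therefore surjective everywhere, and its kernel $K$ is a vector bundle of rank $r$.

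Since $\zeta^2=0$, the Whitney formula gives
\[
c(K)=c(F)\prod_{s=1}^n\frac{1+\alpha_s+\zeta}{1+\alpha_s}
=c(F)+\zeta\sum_{s=1}^n\frac{c(F)}{1+\alpha_s}.
\]
The component of $c(F)/(1+\alpha_s)$ in degree $2r$ is
\[
\sum_{k=0}^rc_{r-k}(F)(-\alpha_s)^k=\prod_{l=1}^r(\beta_l-\alpha_s).
\]
As $c_{r+1}(K)=c_{r+1}(F)=0$, the product of $\zeta$ with the left side of \eqref{eq:obstruction} vanishes. The K\"unneth theorem now yields \eqref{eq:obstruction}.
\end{proof}

Next we need line bundles that have a trivial multiple, but whose Chern classes have high nonzero powers modulo $q$. For $j\ge1$, let $H_j$ be the tautological line bundle over $\CP^{q^{j-1}}$. Let $Y_j$ be the bundle of orthonormal bases of $q^jH_j$, and let $L_j$ be the pullback of $H_j$ to the compact manifold $Y_j$. By construction,
\begin{equation}\label{eq:trivial}
q^jL_j\cong q^j\theta.
\end{equation}
Put $y_j:=c_1(L_j)$ and $X_i:=Y_1\times\cdots\times Y_i$, with $X_0$ a point. Note that $y_1^2=0$, because $L_1$ is pulled back from $\CP^1$.

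\begin{lemma}\label{lem:order}
If $0\le k_j\le q^{j-1}$ for $1\le j\le i$, then $y_1^{k_1}\cdots y_i^{k_i}$ has additive order $q$ in $H^*(X_i;\ZZ/q)$.
\end{lemma}

\begin{proof}
All cohomology in this proof has coefficients in $\ZZ/q$. The corresponding monomials in the classes $c_1(H_j)$ form a $\ZZ/q$-basis of the cohomology of $\prod_{j\le i}\CP^{q^{j-1}}$. It suffices to show that pullback to $X_i$ is injective.

For $1\le k\le q^{j-1}$, the identity $k\binom{q^j}k=q^j\binom{q^j-1}{k-1}$ shows that $q$ divides $\binom{q^j}k$, because $q$ is a prime power. Hence $q^jH_j$ has total Chern class $1$ modulo $q$.

Let $G$ be any nonzero bundle with total Chern class $1$ modulo $q$. Its Euler class vanishes modulo $q$, so by the Gysin sequence pullback to its sphere bundle is injective. Over the sphere bundle, $G$ splits as $\theta\oplus G'$, and $G'$ again has total Chern class $1$ modulo $q$. Repeating this step, we find that pullback to the bundle of orthonormal bases of $G$ is injective. Apply this successively to $qH_1,\ldots,q^iH_i$.
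\end{proof}

We now define $S$. Choose a sequence $(\omega_j)_{j\ge0}$ in $\prod_{l\ge1}Y_l$ all of whose tails are dense, and let $x_j\in X_j$ be the projection of $\omega_j$. Define bundles $E_i$ over $X_i$ by
\[
E_0:=\theta,\qquad E_{i+1}:=E_i\oplus\bigl(V_i^{\oplus(q-1)}\otimes L_{i+1}\bigr),
\]
where $V_i$ is the fibre of $E_i$ at $x_i$. Then $E_i$ has rank $q^i$, and
\begin{equation}\label{eq:Ei}
E_i\cong\theta\oplus\bigoplus_{j=1}^i(q-1)q^{j-1}L_j.
\end{equation}
Let $S_i$ be the $C^*$-algebra of continuous endomorphisms of $E_i$. The maps
\begin{equation}\label{eq:phi}
\varphi_i:S_i\to S_{i+1},\qquad\varphi_i(a):=a\oplus\bigl(a(x_i)^{\oplus(q-1)}\otimes1_{L_{i+1}}\bigr),
\end{equation}
are injective unital $*$-homomorphisms. Let $S$ be their $C^*$-algebraic inductive limit, which is separable and unital.

For fixed $m\ge1$, write $A:=M_m(S)$ and $A_i:=M_m(S_i)$. Thus $A_i$ is the endomorphism algebra of $mE_i$, the connecting maps again have the form \eqref{eq:phi}, and $\bigcup_iA_i$ is dense in $A$.

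\begin{proposition}\label{prop:necessary}
If $M_m(S)$ is fine, then $q\mid m$.
\end{proposition}

\begin{proof}
Let $f\in A_1$ be the projection onto the summand $\theta$ of the first copy of $E_1$. By \eqref{eq:phi}, its image in $A_i$ is a projection whose range has rank $q^{i-1}$ and is isomorphic to
\begin{equation}\label{eq:Fi}
\theta\oplus\bigoplus_{j=2}^ik_jL_j,\qquad k_j:=(q-1)q^{j-2}.
\end{equation}
Write $f=u+t$, with $u$ invertible and $t^N=0$. Then $A=uA=fA+tA$. Substituting this equality into itself gives $A=\sum_{k<N}t^kfA$, say
\[
1=\sum_{k=0}^{N-1}t^kfs_k,\qquad s_k\in A.
\]
Approximate $t$ and the $s_k$ by elements $z$ and $s_k'$ of some $A_i$, $i\ge1$, so closely that $\sum_kz^kfs_k'$ is at distance less than $1$ from the identity. This sum is then invertible in $A_i$. Hence \eqref{eq:generate} holds with $E=mE_i$ and $F$ the range of $f$.

Apply Lemma~\ref{lem:chern}, using \eqref{eq:Ei} and \eqref{eq:Fi}. Each $\alpha_s$ is one of $0,y_1,\ldots,y_i$, while $0,y_2,\ldots,y_i$ all occur among the $\beta_l$. Thus only the $m(q-1)$ summands $L_1$ contribute to \eqref{eq:obstruction}. Since $y_1^2=0$, we obtain
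\[
0=m(q-1)(-y_1)\prod_{j=2}^i(y_j-y_1)^{k_j}=-m(q-1)\,y_1\prod_{j=2}^iy_j^{k_j}.
\]
As $k_j\le q^{j-1}$, reduction modulo $q$ and Lemma~\ref{lem:order} give $q\mid m$.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $q\mid m$, then $M_m(S)$ is fine.
\end{proposition}

\begin{proof}
In any unital $C^*$-algebra, let $d(b)$ denote the distance from $b$ to the scalars. Nonzero scalars are units, so let $a\in A$ satisfy $\delta:=d(a)>0$. Choose $i$ and $b\in A_i$ with $\|a-b\|<\delta/20$. For $j\ge i$, write $b_j$ for the image of $b$ in $A_j$.

\emph{Step 1: some matrix $T:=b_j(x_j)$ satisfies $d(T)>\delta/4$.} Suppose that for each $x\in X_{i+1}$ there is a scalar $\lambda_x$ with $\|b_{i+1}(x)-\lambda_x\|\le\delta/4$. Every $b_{i+1}(x)$ has the fixed matrix $b(x_i)$ as an orthogonal direct summand, so any two of the $\lambda_x$ differ by at most $\delta/2$. This gives $d(b)\le3\delta/4$, whereas $d(b)>19\delta/20$. Hence the open set
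\[
\{x\in X_{i+1}:d(b_{i+1}(x))>\delta/4\}
\]
is nonempty. It contains the projection $x$ of $x_j$ for some $j>i$. Since $b_{i+1}(x)$ is an orthogonal direct summand of $b_j(x_j)$, the claim follows.

\emph{Step 2: there are orthonormal vectors $\xi,\eta$ with $|\langle T\xi,\eta\rangle|>\delta/8$.} Suppose not, and let $h$ be the real or the imaginary part of $T$. Then $|\langle h\xi,\eta\rangle|\le\delta/8$ for all orthonormal $\xi,\eta$. Apply this to $(v_1\pm v_2)/\sqrt2$, where $v_1,v_2$ are orthonormal eigenvectors for the largest and smallest eigenvalues of $h$. These eigenvalues differ by at most $\delta/4$, so $d(h)\le\delta/8$. Hence $d(T)\le\delta/4$, contrary to Step~1.

\emph{Step 3: $a$ has an invertible off-diagonal entry.} Since $q\mid m$, the multiplicity of $L_l$ in $mE_j$ given by \eqref{eq:Ei} is divisible by $q^l$. By \eqref{eq:trivial}, $mE_j$ is trivial. Its rank $mq^j$ is divisible by $q^{j+1}$, so \eqref{eq:trivial} also gives an isometric isomorphism $mE_j\cong mq^jL_{j+1}$. Consequently, with $n:=mq^{j+1}$,
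\[
mE_{j+1}\cong\bigl((V_j^{\oplus m})^{\oplus(q-1)}\oplus\CC^{mq^j}\bigr)\otimes L_{j+1}\cong\CC^n\otimes L_{j+1}.
\]
In the last identification we use an orthonormal basis beginning with the vectors $\xi,\eta$ of the first copy of $V_j^{\oplus m}$. Then $A_{j+1}\cong M_n(C(X_{j+1}))$, and the $(2,1)$-entry of $b_{j+1}$ is the constant $\kappa:=\langle T\xi,\eta\rangle$.

The matrix units of $A_{j+1}$ identify $A$ with $M_n(B)$ for a unital $C^*$-algebra $B$. The $(2,1)$-entry of $a$ is within $\delta/20<|\kappa|$ of $\kappa1$, so it is invertible. By Corollary~\ref{cor:entry}(a), $a$ is fine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
The equivalence is given by Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}. The fine ring $M_q(S)$ is simple, and hence so is $S$. Finally, $S\cong E_{11}M_q(S)E_{11}$ is Morita equivalent to $M_q(S)$ and is not fine.
\end{proof}

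\begin{remark}
The completion plays no part in the counterexample. The equivalence in Theorem~\ref{thm:morita} also holds for the ring $\bigcup_iS_i$: Proposition~\ref{prop:necessary} is unchanged, and in Proposition~\ref{prop:sufficient} one takes $b=a$.
\end{remark}

\section{\texorpdfstring{$\Z$-stable $C^*$-algebras}{Z-stable C*-algebras}}\label{sec:Z}

Without idempotents, the block argument is unavailable. Instead, we construct small fine elements of square zero, and reach them from any nonscalar element by two applications of Lemma~\ref{lem:banach}(b).

\begin{lemma}\label{lem:drop}
For $k,l\ge2$, the algebra $Z_{k,l}$ contains a fine element $x$ such that $x^2=0$ and $\rank x(s)\le\max\{k,l\}$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Put $N:=kl$. Let $\Omega$ be the set of pairs $(x,t)$ of complex $N\times N$ matrices such that $x^2=0$, $\rank x\le\max\{k,l\}$, $t$ is nilpotent and $x+t$ is invertible. This set is invariant under simultaneous similarity. Since $\mathrm{GL}_N(\CC)$ is path-connected, similar pairs lie in the same path component of $\Omega$.

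Let $W$ be the vector space of pairs $(x,t)$ in which $t$ is strictly lower triangular and $x$ is a linear combination of the $E_{ij}$ with $i\equiv1$ and $j\equiv0\pmod k$. For such a pair, $x^2=0$ and $\rank x\le l$. Hence it belongs to $\Omega$ if and only if $\det(x+t)\ne0$. The pairs
\[
(E_{1k}^{\oplus l},J_k^{\oplus l})\qquad\text{and}\qquad(E_{1N},J_N)
\]
lie in $W$, and in both cases $x+t$ is a permutation matrix. On the complex line through them, the polynomial $\det(x+t)$ has finitely many zeros. They are therefore joined by a path in $\Omega$.

It follows that $(E_{1k}\otimes I_l,J_k\otimes I_l)$ lies in the path component of $(E_{1N},J_N)$. By symmetry, so does $(I_k\otimes E_{1l},I_k\otimes J_l)$. A path in $\Omega$ from the first of these pairs to the second defines $x,t\in Z_{k,l}$ with $t^N=0$ and $x+t$ invertible. Thus $x=(x+t)+(-t)$ has the required properties.
\end{proof}

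\begin{proposition}\label{prop:Z}
Let $A$ be a unital simple $C^*$-algebra that has stable rank one, is almost unperforated, and contains $\Z$ as a unital subalgebra. Then $A$ is fine.
\end{proposition}

\begin{proof}
It suffices to consider a nonscalar element $a\in A$.

\emph{Step 1: reduction to an element of square zero.} Represent $A$ irreducibly on a Hilbert space. The representation is faithful and the space is infinite-dimensional. Since $a$ is nonscalar, there are orthonormal vectors $\xi,\eta,\zeta$ with $\langle a\xi,\eta\rangle\ne0$. By Kadison's transitivity theorem, there are self-adjoint $h,g\in A$ such that
\[
h\xi=\xi,\qquad h\eta=-\eta,\qquad h\zeta=0,\qquad g\xi=\eta,\qquad g\eta=\xi.
\]
The positive elements $p_\pm:=(\pm2h-1)_+$ and $b:=(1-2|h|)_+$ are mutually orthogonal, and $b\zeta=\zeta$. Put $v:=p_+gp_-$ and $w:=vav$. Then $v^2=0$, $v\eta=\xi$ and $v^*\xi=\eta$, so $\langle w\eta,\xi\rangle=\langle a\xi,\eta\rangle$. Hence
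\begin{equation}\label{eq:w}
w\ne0,\qquad b\ne0,\qquad w^2=wb=bw=0.
\end{equation}
By Lemma~\ref{lem:banach}(b), it suffices to prove that $w$ is fine.

\emph{Step 2: a small fine element orthogonal to $w$.} By simplicity, there is $M\ge1$ with $1\precsim b^{\oplus M}$ and $1\precsim(w^*w)^{\oplus M}$. By \ref{Z1}, choose a unital subalgebra $Z_{k,l}\subseteq\Z$ with $\min\{k,l\}>2(M+1)$. Let $x_0\in Z_{k,l}$ be as in Lemma~\ref{lem:drop}, and put $c:=x_0^*x_0+x_0x_0^*$. Then
\[
\lim_j\tau(c^{1/j})\le\frac{2\max\{k,l\}}{kl}<\frac1{M+1}.
\]
By \ref{Z2}, $c^{\oplus(M+1)}\precsim1$. Almost unperforation gives $c\precsim b$ and $c\precsim w^*w$.

For $\varepsilon>0$, put $\chi_\varepsilon(s):=((s-\varepsilon)_+/s)^{1/2}$, with $\chi_\varepsilon(0):=0$, and
\[
x_\varepsilon:=x_0\chi_\varepsilon(x_0^*x_0)=\chi_\varepsilon(x_0x_0^*)x_0.
\]
Then $x_\varepsilon^2=0$, and $x_\varepsilon\to x_0$ as $\varepsilon\to0$. Since $x_0^*x_0$ and $x_0x_0^*$ are orthogonal,
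\[
x_\varepsilon^*x_\varepsilon+x_\varepsilon x_\varepsilon^*=(c-\varepsilon)_+.
\]
By Lemma~\ref{lem:banach}(a), we may fix $\varepsilon$ so that $x_\varepsilon$ is fine. Conjugating $x_\varepsilon$ by the unitary from \ref{Z4}, we obtain a fine element $x$ with
\begin{equation}\label{eq:x}
x^2=0,\qquad x^*x,\ xx^*\in\overline{bAb},\qquad x^*x\precsim w^*w.
\end{equation}
By \eqref{eq:w} and \eqref{eq:x}, the four elements $x^*x$, $xx^*$, $w^*w$ and $ww^*$ are mutually orthogonal.

\emph{Step 3: $w$ is fine.} Since $x\in\overline{Ax^*x}$ and $x^*x\precsim w^*w$, the element $x$ is a limit of products $y_0wz_0$ with $y_0,z_0\in A$. For every $r\in A$, we have $(rr^*)^{1/j}r(r^*r)^{1/j}\to r$ as $j\to\infty$. Applying this to $x$ and $w$, we see that $x$ is also a limit of products $ywz$ with
\[
y=(xx^*)^{1/j}y_0(ww^*)^{1/j},\qquad z=(w^*w)^{1/j}z_0(x^*x)^{1/j}.
\]
By Lemma~\ref{lem:banach}(a), one such product $ywz$ is fine. The orthogonality established in Step~2 gives
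\[
y^2=yz=zy=z^2=0,\qquad zw=wy=0.
\]
Thus $(y+z)^2=0$ and $(y+z)w(y+z)=ywz$. By Lemma~\ref{lem:banach}(b), $w$ is fine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Let $A$ be unital, simple and $\Z$-stable. It contains $1\otimes\Z$ as a unital subalgebra. By \ref{Z3}, either Proposition~\ref{prop:Z} or Theorem~\ref{thm:clean}(a) applies, so $A$ is fine.

By \ref{Z1}, this includes $A=\Z$. Every idempotent of a unital $C^*$-algebra is similar to a projection, so the only idempotents of $\Z$ are $0$ and $1$. Being infinite-dimensional, $\Z$ is not a division ring, by the Gelfand--Mazur theorem.
\end{proof}

\begin{remark}
By \eqref{eq:CL}, the set $\{m\ge1:M_m(R)\text{ is fine}\}$ is closed under taking multiples for every ring $R$. It can be empty for a simple ring, as Proposition~\ref{prop:uniform} shows for the first Weyl algebra over $\CC$. We do not determine all the sets that occur; Lemma~\ref{lem:order} uses the assumption that $q$ is a prime power. We also leave open whether stable rank one alone forces a unital simple $C^*$-algebra to be fine.
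\end{remark}

\end{document}
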